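\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb{R}}
\def\rd{\mathrm{d}}
\def\CD{{}^C\! D}
\def\W{\mathcal{W}}
\def\B{\mathcal{B}}
\def\D{\mathcal{D}}

\title{LaSalle's Invariance Principle and Asymptotic Stability\\ for Fractional-Order Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study autonomous systems with Caputo derivatives of one or several orders from $(0,1)$ that have a Lyapunov function with a negative semidefinite fractional derivative.
LaSalle's invariance principle is widely used in this situation.
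We show that, in general, it is false, even for a smooth vector field in $\R^3$ and a quadratic Lyapunov function.
Taking the history of a motion as the state, we then prove the principle that does hold.
In any time interval of length $L\geq1$, a bounded motion spends time $O(L^{1-\alpha})$ outside a given neighborhood of the largest dissipation-free invariant set, where $\alpha$ is the least order.
The motion converges to this set if the Lyapunov function vanishes there.
We deduce a Barbashin--Krasovskii theorem for arbitrary orders; its global version holds for one order and fails for any two distinct orders.
As an example, we prove the fractional-order analogue of the global attractor conjecture for complex-balanced reaction networks.
\end{abstract}

\section{Introduction}

The Barbashin--Krasovskii theorem \cite{BK} and LaSalle's invariance principle \cite{LaSalle} are the standard means of proving convergence when the derivative of a Lyapunov function is only semidefinite.
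This paper determines to what extent they remain valid for systems with Caputo derivatives of orders from $(0,1)$.
Such systems are common in epidemiology and population dynamics, where the available Lyapunov functions are usually of this semidefinite kind (see, e.g., \cite{Vargas,Boukhouima}).

For one order and a negative \emph{definite} fractional derivative, a criterion of asymptotic stability was proposed in \cite{LCP}.
Convex Lyapunov functions are treated in \cite{Gom18,TT}, and the general criterion is the subject of the recent work \cite{SZ}.
For the semidefinite case, the applied literature relies on \cite[Lemma~4.6]{HZZ}, which states LaSalle's theorem with the Caputo derivative in place of the ordinary one.
However, the classical proof does not carry over.
The state vector does not generate a semiflow, a bounded function with a nonpositive Caputo derivative need not converge \cite{LTY}, and Barbalat's lemma has only restricted fractional analogues \cite{Barbalat}.
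With several orders, even the scalar comparison argument is lost, and one usually turns to vector Lyapunov functions or to linearization (see, e.g., \cite{Vector,DTT}).
We know of neither a proof of the fractional principle nor an autonomous counterexample to it.

Our approach is taken from Gomoyunov's work on dynamic programming \cite{Gom20}.
There, the position of a fractional-order system is the whole history of its motion, and functionals of the position are differentiated along motions in the \emph{ordinary} sense.
A remark in \cite{Gom20} suggests that this may be useful in stability theory.
For delay equations, the same viewpoint underlies Hale's invariance principle \cite{Hale}; related constructions are the limit equations of Volterra theory \cite{MS,GLS}, the semiflow of \cite{DK}, and the diffusive energies of \cite{Trigeassou}.
The obstacle in our setting is that the natural Lyapunov--Krasovskii functional is in general unbounded along bounded motions, so that the total dissipation may be infinite.
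We use instead the sublinear growth of its increments, together with a Liouville-type lemma for sums of derivatives of different orders.

The answer has two sides.
The general statement of \cite{HZZ} is false for every order, however invariance is defined (Theorem~\ref{T:example}).
It becomes true, for any number of orders, if a set of times of density zero is discarded (Theorem~\ref{T:density}).
No times need to be discarded if the Lyapunov function vanishes on the invariant set (Theorem~\ref{T:convergence}).
In particular, with invariance understood as in Section~\ref{S:positions}, the case of a one-point invariant set, which is the one used in global stability proofs, is correct (Corollary~\ref{C:point}).
For strictly convex Lyapunov functions the fractional principle is in one respect stronger than the classical one: the invariant set consists of equilibria only.

Section~\ref{S:notation} collects the facts from fractional calculus that we need, and Section~\ref{S:problem} states the problem.
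The counterexample occupies Section~\ref{S:example}.
Positions and the Lyapunov--Krasovskii functional are introduced in Section~\ref{S:positions}.
The invariance principle is proved in Sections~\ref{S:density} and~\ref{S:convergence} and applied to stability in Section~\ref{S:stability}.
Section~\ref{S:kinetics} treats mass-action kinetics, and Section~\ref{S:conclusions} concludes.

\section{Notations and definitions}
\label{S:notation}

The Euclidean norm and inner product are written $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$.
For $\alpha\in(0,1)$, we put
\[
(I^\alpha\psi)(t)=\frac{1}{\Gamma(\alpha)}\int_0^t\frac{\psi(s)}{(t-s)^{1-\alpha}}\,\rd s,
\qquad
\CD^\alpha u=\frac{\rd}{\rd t}I^{1-\alpha}\big(u-u(0)\big).
\]
For continuous $u$ and $\psi$, the equation $\CD^\alpha u=\psi$ is understood as $u=u(0)+I^\alpha\psi$.
We have (see, e.g., \cite[Theorem~2.6]{Diethelm})
\begin{equation}\label{holder}
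\|(I^\alpha\psi)(t)-(I^\alpha\psi)(t')\|\leq 3\sup\|\psi\|\,|t-t'|^\alpha.
\end{equation}

Let $E_\alpha$ and $E_{\alpha,\alpha}$ be the Mittag-Leffler functions.
The following facts are standard \cite{GKMR}.
The function $E_\alpha(-t^\alpha)$ solves $\CD^\alpha u=-u$, decreases, and lies between two positive multiples of $(1+t)^{-\alpha}$.
The function $p_\alpha(s)=s^{\alpha-1}E_{\alpha,\alpha}(-s^\alpha)$ is a probability density on $(0,\infty)$, does not exceed $s^{\alpha-1}/\Gamma(\alpha)$, and has the Laplace transform $1/(1+z^\alpha)$.
We also recall a comparison result.

\begin{lemma}\label{L:comparison}
Let $u,\psi:[0,T]\to\R$ be continuous, $\CD^\alpha u=\psi$, $u(0)\geq0$, and $\psi\geq-\lambda|u|$ for some $\lambda>0$.
Then $u(t)\geq u(0)E_\alpha(-\lambda t^\alpha)$ on $[0,T]$.
\end{lemma}
\begin{proof}
By variation of constants,
\[
u(t)=u(0)E_\alpha(-\lambda t^\alpha)+\int_0^t s^{\alpha-1}E_{\alpha,\alpha}(-\lambda s^\alpha)\,(\psi+\lambda u)(t-s)\,\rd s.
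\]
Since $\psi+\lambda u\geq-2\lambda u^-$, where $u^-=\max\{-u,0\}$, we get $u^-\leq2\lambda I^\alpha u^-$.
Iteration gives $u^-=0$, and then the integral is nonnegative.
\end{proof}

Let $J$ be $\R$ or a half-line $(-\infty,b]$.
For a bounded function $u$ on $J$ with a bounded continuous derivative, the Marchaud derivative is
\begin{equation}\label{marchaud}
(\partial^\alpha u)(t)=c_\alpha\int_0^\infty\frac{u(t)-u(t-s)}{s^{1+\alpha}}\,\rd s,
\qquad c_\alpha=\frac{\alpha}{\Gamma(1-\alpha)}.
\end{equation}
Let $\D$ be the set of nonnegative smooth functions on $\R$ with compact support in $(0,\infty)$.
For $\varphi\in\D$, put $\varphi_0=\varphi$ and $\varphi_\alpha=\partial^\alpha\varphi$.
The function $\varphi_\alpha$ vanishes on $(-\infty,0]$ and is integrable, with zero integral.
It equals $I^{1-\alpha}\varphi'$, and its Laplace transform is $z^\alpha\widehat\varphi(z)$.

For $u$ bounded and measurable on $J$ and $k\in L^1(0,\infty)$, we write $(u*k)(t)=\int_0^\infty u(t-s)k(s)\,\rd s$, $t\in J$.
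By Fubini's theorem, $u*\varphi_\alpha=\partial^\alpha(u*\varphi)$, and this equals $(\partial^\alpha u)*\varphi$ when $u$ is as in \eqref{marchaud}.
Accordingly, for bounded measurable $u_i$ and $g$, the inequality $\sum_i\partial^{\alpha_i}u_i\leq g$ on $J$ will mean that
\[
\sum\nolimits_i u_i*\varphi_{\alpha_i}\leq g*\varphi\quad\text{on }J\text{ for all }\varphi\in\D.
\]
Equalities are understood in the same way.

\begin{lemma}\label{L:weak}
Let $u_i$ and $g$ be continuous on $[0,T]$, and extend $u_i$ by $u_i(0)$ and $g$ by $0$ to $t<0$.
Then $\sum_i\partial^{\alpha_i}u_i\leq g$ on $(-\infty,T]$ if and only if the function
\[
\omega(t)=\sum\nolimits_i I^{1-\alpha_i}\big(u_i-u_i(0)\big)(t)-\int_0^t g(s)\,\rd s
\]
is nonincreasing on $[0,T]$.
In particular, $\CD^\alpha u=g$ implies $\partial^\alpha u=g$.
\end{lemma}
\begin{proof}
Extend $\omega$ by $0$ to $t<0$.
Since $\varphi_\alpha=I^{1-\alpha}\varphi'$ has zero integral, $\sum_i u_i*\varphi_{\alpha_i}-g*\varphi=(\omega*\varphi)'$.
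The continuous function $\omega$ is nonincreasing if and only if all the functions $\omega*\varphi$ are.
\end{proof}

\section{Statement of the problem}
\label{S:problem}

We consider the system
\begin{equation}\label{system}
(\CD^{\alpha_i}x_i)(t)=f_i(x(t)),\qquad i=1,\dots,m,\qquad 1>\alpha_1>\dots>\alpha_m>0,
\end{equation}
where $x=(x_1,\dots,x_m)\in\R^n$ and the block $x_i$ collects all coordinates of the order $\alpha_i$.
When $m=1$, we write $\alpha=\alpha_1$ and use subscripts for coordinates.
A \emph{motion} is a continuous function on $[0,T]$ or $[0,\infty)$, with values in the domain of $f=(f_1,\dots,f_m)$, such that $x_i=x_i(0)+I^{\alpha_i}f_i(x)$.
Uniqueness of motions is not required.
If $f$ is continuous on an open set, then motions exist locally and can be continued as long as they stay in a compact subset of it \cite[Chapter~12]{GLS}.

\begin{assumption}\label{A}
The set $Q\subset\R^n$ is compact, and the functions $f:Q\to\R^n$ and $V_1,\dots,V_m:Q\to[0,\infty)$ are continuous.
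We put $V=V_1+\dots+V_m$.
\end{assumption}

Suppose that a motion on $[0,\infty)$ with values in $Q$ satisfies
\begin{equation}\label{lyapunov}
\sum_{i=1}^m\big(\CD^{\alpha_i}V_i(x(\cdot))\big)(t)\leq-W(x(t))
\end{equation}
for a continuous function $W\geq0$.
The question is whether it must tend to the largest invariant subset of $\{W=0\}$.
In applications, $V_i$ is a convex function of $x_i$, and \eqref{lyapunov} holds with $W=-\sum_i\langle\nabla V_i,f_i\rangle$ (see \cite{Gom18,TT} and Proposition~\ref{P:convex}).
We first show that the motion need not approach even the set $\{W=0\}$ itself.

\section{Example}
\label{S:example}

\begin{theorem}\label{T:example}
Let $m=1$.
For every $\alpha\in(0,1)$, there exist $f\in C^\infty(\R^3,\R^3)$ and a bounded motion $x(\cdot)$ on $[0,\infty)$ such that $W(x)=-\langle x,f(x)\rangle$ is nonnegative on $\R^3$ and $\limsup_{t\to\infty}W(x(t))>0$.
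\end{theorem}

For this $f$, every motion satisfies \eqref{lyapunov} with $V=\|x\|^2/2$, and hence never leaves a closed ball centered at the origin in which it starts (see \eqref{maximum} below).
Thus all hypotheses of the principle are met, and its conclusion fails.
In the construction, one coordinate is a clock, the second oscillates slowly, and the third is repeatedly pushed over a threshold and then reset by the memory.

\begin{proof}
Let $\chi(s)=e^{-1/s}$ for $s>0$ and $\chi(s)=0$ for $s\leq0$.
Let $\theta\geq0$ be smooth, with $\theta=0$ on $(-\infty,0]$ and $\theta=1$ on $[1,\infty)$.
For a large number $\ell$, chosen below, put $h(\tau)=2-2\cos(\tau/\ell)$.
Put $\eta(s)=\chi(s)h(1/s)$ for $s>0$ and $\eta(s)=0$ for $s\leq0$.
The field
\[
f(x)=-\big(x_1\chi(4-x_1-x_2),\ \theta(x_2)\eta(x_3),\ \chi(x_3)\big)
\]
is smooth, and $x_jf_j(x)\leq0$ for each $j$.
Define $z$, $q$, and $r$ on $[0,\infty)$ successively by
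\[
\CD^\alpha z=-\chi(z),\qquad \CD^\alpha q=\eta(z),\qquad \CD^\alpha r=g:=(1-r)\chi(q+r-2),
\]
with $z(0)=1$ and $q(0)=r(0)=0$.
The right-hand sides are locally Lipschitz and have at most linear growth, so these functions exist.
Lemma~\ref{L:comparison} gives $z>0$ and $1-r>0$.
Hence $g\geq0$ and $0\leq r<1$.
Moreover, $z\leq1$ and $0\leq q\leq4I^\alpha\chi(z)=4(1-z)<4$.
Therefore $x=(1-r,5-q,z)$ is a bounded motion.

\emph{Step 1: the clock.}
For $\sigma>1$, the function $u(t)=z(t)-z(\sigma t)$ satisfies $u(0)=0$ and
\[
(\CD^\alpha u)(t)=\sigma^\alpha\chi(z(\sigma t))-\chi(z(t))\geq-\|\chi'\|_\infty|u(t)|.
\]
By Lemma~\ref{L:comparison}, $z$ is nonincreasing (this is a special case of a result in \cite{Feng}), and so is $\psi=\chi(z)$.
From $1\geq I^\alpha\psi\geq\psi(t)t^\alpha/\Gamma(1+\alpha)$ we get $\psi(t)\leq t^{-\alpha}$, and thus $z(t)\to0$.
Since $I^\alpha\psi=1-z\to1$, the Laplace transform satisfies $\widehat\psi(s)\sim s^{\alpha-1}$ as $s\downarrow0$.
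The Tauberian theorem for monotone functions \cite[XIII.5, Theorem~4]{Feller} yields $\psi(t)\sim t^{-\alpha}/\Gamma(1-\alpha)$.
So the continuous nondecreasing function $\tau(t)=1/z(t)=-\log\psi(t)$ satisfies
\begin{equation}\label{clock}
\tau(t)=\alpha\log t+\log\Gamma(1-\alpha)+o(1),\qquad t\to\infty.
\end{equation}

\emph{Step 2: the slow oscillation.}
We have $q=I^\alpha(\psi\,h(\tau))$, $1-z=I^\alpha\psi$, and $|h'|\leq2/\ell$.
Using $\psi(t)\leq t^{-\alpha}$, we obtain
\[
\big|q(t)-(1-z(t))h(\tau(t))\big|
\leq\frac{1}{\Gamma(\alpha)}\int_0^1\frac{\min\{4,\,2(\tau(t)-\tau(ts))/\ell\}}{(1-s)^{1-\alpha}s^\alpha}\,\rd s.
\]
By \eqref{clock} and dominated convergence, the upper limit of the right-hand side as $t\to\infty$ is at most
\[
\frac{2\alpha}{\ell\,\Gamma(\alpha)}\int_0^1\frac{\log(1/s)}{(1-s)^{1-\alpha}s^\alpha}\,\rd s.
\]
Fix $\ell$ so large that both this number and $e^{-(1-\alpha)\pi\ell/(4\alpha)}$ are less than $0.1$.
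Then
\begin{equation}\label{track}
|q(t)-h(\tau(t))|\leq0.1\quad\text{for all large }t.
\end{equation}
For large integers $k$, let $a_k<b_k<c_k<d_k$ be the first times at which $\tau/\ell-2\pi k$ equals $-\pi/4$, $0$, $3\pi/4$, and $\pi$, respectively.
By \eqref{clock}, the ratios $b_k/a_k$ and $d_k/c_k$ tend to $e^{\pi\ell/(4\alpha)}$.

\emph{Step 3: the reset.}
On $[a_k,b_k]$, we have $q\leq2-\sqrt2+0.1<1$, and hence $g=0$.
Since $(a_k-s)/(b_k-s)\leq a_k/b_k$ for $s\in[0,a_k]$, the equality $r=I^\alpha g$ gives, for large $k$,
\[
r(b_k)\leq(a_k/b_k)^{1-\alpha}r(a_k)\leq0.1.
\]

\emph{Step 4: the jump.}
On $[c_k,d_k]$, we have $q\geq3$.
If $r<1/2$ on this interval, then $g\geq\chi(1)/2$ there, and $r(d_k)\geq\chi(1)(d_k-c_k)^\alpha/(2\Gamma(1+\alpha))$.
This is impossible for large $k$.
Thus there is $t_k\in(b_k,d_k]$ with $r(t_k)=1/2$.

Let $s_k=\inf\{t\geq b_k:g(t)>0\}$.
On $[b_k,s_k]$, the function $r(t)=\Gamma(\alpha)^{-1}\int_0^{b_k}(t-s)^{\alpha-1}g(s)\,\rd s$ is nonincreasing.
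Hence $s_k<t_k$ and $r(s_k)\leq0.1$.
By continuity, $q(s_k)+r(s_k)\geq2$, so $q(s_k)\geq1.9$.
As $h(\tau(\cdot))$ is nondecreasing on $[b_k,d_k]$, estimate \eqref{track} gives $q(t_k)\geq1.7$.
Consequently,
\[
W(x(t_k))\geq(1-r(t_k))^2\chi\big(q(t_k)+r(t_k)-2\big)\geq\chi(0.2)/4
\]
for all large $k$, while $t_k\to\infty$.
\end{proof}

\section{Positions and the Lyapunov--Krasovskii functional}
\label{S:positions}

Following \cite{Gom20}, we regard the history of a motion as the position of the system.
To compare positions at different times, we put $x(t)=x(0)$ for $t<0$ and define
\[
x^t(s)=x(t+s),\qquad s\leq0.
\]
Under Assumption~\ref{A}, positions belong to the space $G=C((-\infty,0],Q)$, endowed with the topology of locally uniform convergence.
We introduce the functional of the history
\begin{equation}\label{Phi}
\Phi(t)=\sum_{i=1}^m I^{1-\alpha_i}\big(V_i(x(\cdot))-V_i(x(0))\big)(t),
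\end{equation}
whose ordinary derivative is the left-hand side of \eqref{lyapunov}.
The dissipation rate is also allowed to depend on the position.

\begin{assumption}\label{A2}
The functional $\W:G\to[0,\infty)$ is bounded and continuous.
\end{assumption}

A motion with values in $Q$ is called \emph{dissipative} if
\begin{equation}\label{dissipative}
\Phi(t)+\int_0^t\W(x^s)\,\rd s\quad\text{is nonincreasing in }t.
\end{equation}
For $\W(w)=W(w(0))$, this is the integrated form of \eqref{lyapunov}.

A \emph{limit motion} is a continuous function $y:\R\to Q$ such that $\partial^{\alpha_i}y_i=f_i(y)$ on $\R$ for all $i$.
We define
\begin{equation}\label{M}
M=\big\{y(0):\ y\text{ is a limit motion and }\W(y^t)=0\text{ for all }t\in\R\big\}.
\end{equation}
For $\W(w)=W(w(0))$, this is the largest subset of $\{W=0\}$ that is a union of trajectories of limit motions.
It can be found in the customary way: if a coordinate of a limit motion is constant, then the corresponding component of $f$ vanishes along it.
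In particular, constant limit motions are exactly the equilibria.

The next statement supplies dissipative motions.
It rests on the known convexity identity for Volterra operators (see, e.g., \cite[Chapter~18]{GLS} and \cite{Zacher,TT}).

\begin{proposition}\label{P:convex}
Let $f$ be continuous on $\Omega=\Omega_1\times\dots\times\Omega_m$, where the sets $\Omega_i$ are open and convex, and let $V_i\in C^1(\Omega_i)$ be a convex function of $x_i$.
Put
\begin{gather*}
W(x)=-\sum_{i=1}^m\langle\nabla V_i(x_i),f_i(x)\rangle,\qquad
B_i(\xi,\zeta)=V_i(\xi)-V_i(\zeta)-\langle\nabla V_i(\zeta),\xi-\zeta\rangle,\\
\B(w)=\sum_{i=1}^m c_{\alpha_i}\int_0^\infty\frac{B_i(w_i(-s),w_i(0))}{(1+s)^{1+\alpha_i}}\,\rd s.
\end{gather*}
Then, along every motion in $\Omega$, the function $\Phi(t)+\int_0^t\big(W(x(s))+\B(x^s)\big)\,\rd s$ is nonincreasing.
\end{proposition}
\begin{proof}
Fix $i$ and a time $T$ in the domain of the motion.
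Let $u=x_i*\eta$, where $\eta\in\D$ has unit integral.
On $(-\infty,T]$, the function $u$ is smooth and takes values in the convex hull of $x_i([0,T])$, which is compact in $\Omega_i$.
By Lemma~\ref{L:weak}, $\partial^{\alpha_i}u=(\mathbf 1_{t>0}f_i(x))*\eta$.
Substitute
\[
V_i(u(t))-V_i(u(t-s))=\langle\nabla V_i(u(t)),u(t)-u(t-s)\rangle-B_i(u(t-s),u(t))
\]
into \eqref{marchaud}.
Since $B_i\geq0$, we get
\[
\partial^{\alpha_i}\big(V_i(u)\big)(t)\leq\langle\nabla V_i(u(t)),(\partial^{\alpha_i}u)(t)\rangle
-c_{\alpha_i}\int_0^\infty\frac{B_i(u(t-s),u(t))}{(1+s)^{1+\alpha_i}}\,\rd s.
\]
Convolve this with $\varphi\in\D$ and shrink the support of $\eta$ to $0$.
Then $u\to x_i$ uniformly, and $\partial^{\alpha_i}u\to\mathbf 1_{t>0}f_i(x)$ boundedly and almost everywhere.
Summing over $i$, we obtain $\sum_i\partial^{\alpha_i}V_i(x_i)\leq-\mathbf 1_{t>0}\big(W(x(t))+\B(x^t)\big)$.
It remains to apply Lemma~\ref{L:weak}.
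\end{proof}

\begin{remark}\label{R:convex}
Suppose that $Q\subset\Omega$ and $W\geq0$ on $Q$.
Then all motions in $Q$ are dissipative with $\W(w)=W(w(0))+\B(w)$.
If all $V_i$ are strictly convex, then $\B(w)=0$ only for constant $w$, and so $M$ \emph{is the set of equilibria in $Q$}.
This holds even when $W\equiv0$.
For $m=1$, the terms $\nabla V$ and $-\B$ correspond to the coinvariant gradient and to a bound for the coinvariant time derivative in the formula of \cite{Gom20} for the derivative along motions.
\end{remark}

\section{Invariance principle}
\label{S:density}

Assumptions~\ref{A} and~\ref{A2} are in force in this section and the next.

\begin{theorem}\label{T:density}
For every relatively open set $U\subset Q$ containing $M$, there is $C_U>0$ such that, for every dissipative motion and every interval $[a,a+L]$ in its domain with $L\geq1$,
\[
\operatorname{meas}\{t\in[a,a+L]:\ x(t)\notin U\}\leq C_UL^{1-\alpha_m}.
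\]
\end{theorem}

We precede the proof with a compactness lemma.

\begin{lemma}\label{L:limit}
Let $x^{(k)}$ be dissipative motions on $[0,T_k]$, and let $t_k\leq T_k$ and $t_k\to\infty$.
Put $J=\R$ if $T_k-t_k\to\infty$, and $J=(-\infty,0]$ otherwise.
Then a subsequence of $x^{(k)}(t_k+\cdot)$ converges locally uniformly on $J$ to a function $y$ that satisfies, on $J$,
\begin{equation}\label{limit}
\partial^{\alpha_i}y_i=f_i(y),\qquad \sum_{i=1}^m\partial^{\alpha_i}V_i(y)\leq-\W(y^t).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{holder}, the motions are uniformly equicontinuous, so the Arzel\`a--Ascoli theorem gives $y$.
For each $t\in J$, the positions of $x^{(k)}$ at the times $t_k+t$ converge to $y^t$ in $G$ along the subsequence.
By Lemma~\ref{L:weak}, the function $x^{(k)}(t_k+\cdot)$ satisfies \eqref{limit} with the right-hand sides multiplied by $\mathbf 1_{t>-t_k}$.
All functions involved are uniformly bounded, and $\varphi$ and $\varphi_{\alpha_i}$ are integrable.
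Hence we can pass to the limit by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:density}]
By \eqref{dissipative}, and by \eqref{holder} applied to \eqref{Phi},
\begin{equation}\label{budget}
\int_a^{a+L}\W(x^t)\,\rd t\leq\Phi(a)-\Phi(a+L)\leq C_0L^{1-\alpha_m},
\qquad C_0=3\sum_{i=1}^m\max_QV_i.
\end{equation}

We claim that there is $k\in\mathbb N$ with the following property: if a dissipative motion is defined on an interval containing $[t-k,t+k]\subset[0,\infty)$ and $x(t)\notin U$, then
\begin{equation}\label{cost}
\int_{t-k}^{t+k}\W(x^s)\,\rd s\geq1/k.
\end{equation}
Otherwise, for each $k$, some motion $x^{(k)}$ violates this at a time $t_k\geq k$.
Lemma~\ref{L:limit} with $J=\R$ gives a limit motion $y$ with $y(0)\in Q\setminus U$.
The integral of the continuous nonnegative function $t\mapsto\W(y^t)$ over every bounded interval is zero.
Hence $y(0)\in M\subset U$, a contradiction.

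Let $A$ be the set of $t\in[a+k,a+L-k]$ such that $x(t)\notin U$.
Integrating \eqref{cost} over $A$ and using \eqref{budget}, we get $\operatorname{meas}A\leq2k^2C_0L^{1-\alpha_m}$.
So one can take $C_U=2k+2k^2C_0$.
\end{proof}

\section{Convergence of motions}
\label{S:convergence}

By Theorem~\ref{T:example}, the exceptional times in Theorem~\ref{T:density} may form an unbounded set.
The following condition rules this out.

\begin{theorem}\label{T:convergence}
Suppose that $V=0$ on $M$. Then:
\begin{itemize}
\item[$i)$] for every $\varepsilon>0$, there is $T_\varepsilon$ such that $V(x(t))<\varepsilon$ for every dissipative motion and every $t\geq T_\varepsilon$ in its domain;
\item[$ii)$] every dissipative motion on $[0,\infty)$ satisfies $\operatorname{dist}(x(t),M)\to0$ as $t\to\infty$.
\end{itemize}
\end{theorem}

Two lemmas are needed.
For $\beta\in(0,1)$ and $L>0$, put $p_{\beta,L}(s)=p_\beta(s/L)/L$.
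Comparing Laplace transforms, we see that
\begin{equation}\label{resolvent}
\varphi_\gamma=\big(\varphi_\gamma+L^\beta\varphi_{\gamma+\beta}\big)*p_{\beta,L},
\qquad\varphi\in\D,\quad 0\leq\gamma<1-\beta.
\end{equation}

\begin{lemma}\label{L:mean}
Let $\beta\in(0,1)$, and let $v\geq0$ be bounded and continuous on $(-\infty,b]$.
\begin{itemize}
\item[$i)$] If $\partial^\beta v\leq0$, then $v\leq v*p_{\beta,L}$ for all $L>0$.
\item[$ii)$] For every $\varepsilon>0$, there is $N=N(\beta,\varepsilon)$ such that
\[
(v*p_{\beta,L})(t)\leq\varepsilon\sup v+\frac NL\int_{t-NL}^tv(s)\,\rd s,\qquad t\leq b,\quad L>0.
\]
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{resolvent} with $\gamma=0$, the inequality $\partial^\beta v\leq0$ gives $v*\varphi\leq(v*p_{\beta,L})*\varphi$ for all $\varphi\in\D$, and $i)$ follows.
For $ii)$, choose $N$ so that the integral of $p_\beta$ over $\{s>N\}\cup\{p_\beta(s)>N\}$ is at most $\varepsilon$.
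Then split $\int_0^\infty p_\beta(s)v(t-Ls)\,\rd s$ accordingly.
\end{proof}

In particular, for $m=1$, every motion along which $\Phi$ is nonincreasing satisfies
\begin{equation}\label{maximum}
V(x(t))\leq V(x(0)).
\end{equation}
This follows from Lemma~\ref{L:weak} and part $i)$ with $L\to\infty$, because $V(x(\cdot))$ is constant for $t\leq0$.

For $m\geq2$, no inequality like \eqref{maximum} is available.
We replace it with a Liouville-type lemma, in which the orders are removed one at a time.

\begin{lemma}\label{L:liouville}
Let $v_1,\dots,v_m\geq0$ be bounded and continuous on $(-\infty,0]$.
Suppose that $\sum_i\partial^{\alpha_i}v_i\leq0$ and that $L^{-1}\int_{-L}^0v_i(s)\,\rd s\to0$ as $L\to\infty$ for each $i$.
Then all $v_i$ vanish identically.
\end{lemma}
\begin{proof}
Fix $\varphi\in\D$, put $\alpha_{m+1}=0$, and define, for $j=1,\dots,m$,
\[
u_j=\sum_{i=1}^jv_i*\varphi_{\alpha_i-\alpha_j},\qquad
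g_j=\sum_{i=1}^jv_i*\varphi_{\alpha_i-\alpha_{j+1}}.
\]
By assumption, $g_m\leq0$.
Suppose that $g_j\leq0$, and let $\beta=\alpha_j-\alpha_{j+1}$.
Identity \eqref{resolvent} with $\gamma=\alpha_i-\alpha_j$ gives
\[
u_j=(u_j+L^\beta g_j)*p_{\beta,L}\leq u_j*p_{\beta,L}=\sum_{i=1}^j(v_i*p_{\beta,L})*\varphi_{\alpha_i-\alpha_j}.
\]
By part $ii)$ of Lemma~\ref{L:mean}, the functions $v_i*p_{\beta,L}$ tend to zero pointwise and boundedly as $L\to\infty$.
Hence $u_j\leq0$.
If $j\geq2$, then $g_{j-1}=u_j-v_j*\varphi\leq0$, and the argument can be repeated.

Thus $u_j\leq0$ for all $j$ and all $\varphi\in\D$.
Since $u_1=v_1*\varphi$, we get $v_1=0$.
Then $u_2=v_2*\varphi$, so $v_2=0$, and so on.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:convergence}]
Suppose that $i)$ fails.
Then there are $\varepsilon>0$, dissipative motions $x^{(k)}$, and times $t_k\to\infty$ with $V(x^{(k)}(t_k))\geq\varepsilon$.
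Let $y$ be given by Lemma~\ref{L:limit}, so that $V(y(0))\geq\varepsilon$.
For $\delta>0$, the set $U=\{x\in Q:V(x)<\delta\}$ is relatively open and contains $M$.
Applying Theorem~\ref{T:density} on $[t_k-L,t_k]$ and letting $k\to\infty$, we obtain
\[
\frac1L\int_{-L}^0V(y(s))\,\rd s\leq\delta+C_UL^{-\alpha_m}\max_QV,\qquad L\geq1.
\]
Since $\delta$ is arbitrary, these averages tend to zero as $L\to\infty$.
By \eqref{limit} and Lemma~\ref{L:liouville}, $V(y(0))=0$, a contradiction.

To prove $ii)$, take any sequence $t_k\to\infty$.
By Lemma~\ref{L:limit}, a subsequence of $x(t_k+\cdot)$ converges to a limit motion $y$.
By $i)$, $V_i(y)\equiv0$ for all $i$.
The inequality in \eqref{limit} then gives $\W(y^t)\equiv0$, and so $y(0)\in M$.
\end{proof}

In the setting of \cite{HZZ}, where $Q$ is forward invariant, the value of $V$ on $M$ need not be checked.

\begin{corollary}\label{C:point}
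Let $m=1$, and let a dissipative motion on $[0,\infty)$ start from every point of $Q$.
If $V$ is constant on $M$, in particular if $M$ is a single point, then every dissipative motion on $[0,\infty)$ tends to $M$.
\end{corollary}
\begin{proof}
Subtracting a constant from $V$ does not change $\Phi$, so we may assume that $\min_QV=0$.
Take a dissipative motion with $V(x(0))=0$.
Then $\Phi\geq0$, and \eqref{dissipative} forces $V(x(t))\equiv0$ and $\W(x^t)\equiv0$.
Lemma~\ref{L:limit} produces a point of $M$ at which $V=0$.
Hence $V=0$ on $M$, and Theorem~\ref{T:convergence} applies.
\end{proof}

\section{Asymptotic stability}
\label{S:stability}

An equilibrium $x^*$ is called \emph{asymptotically stable} if, for every $\varepsilon>0$, there is $\delta>0$ such that every noncontinuable motion with $\|x(0)-x^*\|\leq\delta$ is defined on $[0,\infty)$, satisfies $\|x(t)-x^*\|<\varepsilon$ for all $t$, and tends to $x^*$.

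\begin{theorem}\label{T:stability}
Let Assumptions~\ref{A} and~\ref{A2} hold, and let all motions in $Q$ be dissipative.
Suppose that $M=\{x^*\}$, where $x^*$ is an interior point of $Q$, and that $V(x)>V(x^*)=0$ for $x\neq x^*$.
Then $x^*$ is asymptotically stable.
\end{theorem}
\begin{proof}
Take $\varepsilon>0$ such that the closed ball of radius $\varepsilon$ about $x^*$ lies in the interior of $Q$.
Let $\mu>0$ be the minimum of $V$ over $\{x\in Q:\|x-x^*\|\geq\varepsilon/2\}$, and take $T_\mu$ from Theorem~\ref{T:convergence}.
By \eqref{holder}, there is $\sigma\in(0,1]$ such that every motion in $Q$ moves by less than $\varepsilon/2$ in any time not exceeding $\sigma$.

Suppose that $\|x(0)-x^*\|\leq\varepsilon/2$ and $\|x(t)-x^*\|=\varepsilon$ for some $t$.
Then $\sigma<t<T_\mu$, and $V(x(\cdot))\geq\mu$ on $[t-\sigma,t]$.
Since $\Phi(t)\leq0$, we have
\[
\frac{\mu\sigma}{\max_i\Gamma(1-\alpha_i)}
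\leq\sum_{i=1}^m\big(I^{1-\alpha_i}V_i(x(\cdot))\big)(t)
\leq\sum_{i=1}^m\frac{V_i(x(0))\,t^{1-\alpha_i}}{\Gamma(2-\alpha_i)}
\leq2(1+T_\mu)V(x(0)).
\]
This is impossible if $x(0)$ is close enough to $x^*$.
Such motions therefore stay in the ball and continue to $[0,\infty)$.
They tend to $x^*$ by Theorem~\ref{T:convergence}.
\end{proof}

We now obtain the Barbashin--Krasovskii theorem in a form whose hypotheses are imposed on $f$ and $V_i$ rather than on the motions.

\begin{corollary}\label{C:BK}
In the setting of Proposition~\ref{P:convex}, let $f(x^*)=0$, let $W\geq0$ on $\Omega$, and let $V_i(x_i)>V_i(x_i^*)=0$ for $x_i\neq x_i^*$.
Assume one of the following conditions:
\begin{itemize}
\item[$a)$] the only limit motion lying in a compact subset of $\{W=0\}$ is $y\equiv x^*$;
\item[$b)$] all $V_i$ are strictly convex, and $x^*$ is the only equilibrium in $\Omega$.
\end{itemize}
Then $x^*$ is asymptotically stable and attracts every motion on $[0,\infty)$ that stays in a compact subset of $\Omega$.
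If $m=1$ and the sets $\{x\in\Omega:V(x)\leq c\}$ are compact, then every motion continues to $[0,\infty)$ and tends to $x^*$.
\end{corollary}
\begin{proof}
Let $Q\subset\Omega$ be any compact neighborhood of $x^*$.
By Remark~\ref{R:convex}, all motions in $Q$ are dissipative, and $M=\{x^*\}$ under either condition.
Apply Theorems~\ref{T:convergence} and~\ref{T:stability}.
The last assertion follows from \eqref{maximum}.
\end{proof}

For instance, consider the Lotka--Volterra field $f=(x_1(a-bx_2),\,x_2(dx_1-c))$ with positive parameters.
Its classical first integral is a strictly convex function of separated variables, with compact sublevel sets in the open quadrant.
So $W\equiv0$, and condition $b)$ holds.
If the two orders are equal and lie in $(0,1)$, every motion with positive initial data tends to the coexistence equilibrium.

The restriction $m=1$ in the global statement is necessary, even when $W$ is positive definite.

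\begin{proposition}\label{P:unbounded}
For any $1>\alpha_1>\alpha_2>0$, there is $f\in C^\infty(\R^2,\R^2)$ with $f(0)=0$ and $\langle x,f(x)\rangle<0$ for $x\neq0$ such that system \eqref{system} has a motion tending to infinity.
\end{proposition}
\begin{proof}
Put $\gamma=(\alpha_1+\alpha_2)/2$, $\nu=\gamma/\alpha_2$, and $e(t)=E_{\alpha_2}(-t^{\alpha_2})$.
For $\varepsilon>0$, the functions $x_1=\varepsilon I^{\alpha_1}(e^\nu)$ and $x_2=1+e$ form a motion for the field
\[
g(x)=\big(\varepsilon(x_2-1)^\nu,\ 1-x_2\big),
\]
which is smooth on $\{x_2>1\}$.
The function $e^\nu$ decreases and is comparable to $(1+t)^{-\gamma}$.
Hence $x_1(t)\to\infty$ and $x_1(t)\leq C\varepsilon t^{\alpha_1-\gamma}$, with $C$ independent of $\varepsilon$.
Since $\alpha_1-2\gamma=-\alpha_2$, for small $\varepsilon$ and all $t\geq0$ we have
\[
\langle x(t),g(x(t))\rangle\leq C'\varepsilon^2(1+t)^{-\alpha_2}-e(t)<0.
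\]
The trajectory is thus a closed subset of $\R^2$ contained in the open set $O=\{x:x_2>1,\ \langle x,g(x)\rangle<0\}$.
Take a smooth function $\theta:\R^2\to[0,1]$ that equals $1$ on the trajectory and has support in $O$.
Then $f(x)=\theta(x)g(x)-(1-\theta(x))x$ has the required properties.
\end{proof}

\section{Example: mass-action kinetics}
\label{S:kinetics}

Let $m=1$ and $\Omega=(0,\infty)^n$.
Consider finitely many reactions $a_\nu\to b_\nu$, where $a_\nu$ and $b_\nu$ are vectors with nonnegative integer entries, with rate constants $k_\nu>0$.
Put
\begin{equation}\label{mass}
f(x)=\sum\nolimits_\nu k_\nu x^{a_\nu}(b_\nu-a_\nu),\qquad S=\operatorname{span}\{b_\nu-a_\nu\},
\end{equation}
where $x^a=\prod_jx_j^{a_j}$.
The network is \emph{complex balanced} if there is $\bar x\in\Omega$ such that $\sum_{a_\nu=a}k_\nu\bar x^{a_\nu}=\sum_{b_\nu=a}k_\nu\bar x^{a_\nu}$ for every vector $a$.
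In this case, the theorem of Horn and Jackson \cite{HJ} states the following.
For every $x^0\in\Omega$, the set $(x^0+S)\cap\Omega$ contains exactly one zero $x^*$ of $f$, and the function
\[
V(x)=\sum_{j=1}^n\big(x_j\log(x_j/x_j^*)-x_j+x_j^*\big)
\]
satisfies $\langle\nabla V,f\rangle\leq0$ on $\Omega$.

For $\dot x=f(x)$, convergence to $x^*$ is the global attractor conjecture (see \cite{Anderson} for one linkage class and \cite{Craciun} for a proposed general proof).
Its difficulty lies in the equilibria on $\partial\Omega$, where $V$ is finite.
In the fractional case, the memory of the initial value excludes them.
The argument is specific to $\alpha<1$ and says nothing about the classical conjecture.

\begin{theorem}\label{T:kinetics}
Let $\alpha\in(0,1)$, and let the network be complex balanced.
Then, for every $x^0\in\Omega$, the motion of $\CD^\alpha x=f(x)$ with $x(0)=x^0$ exists on $[0,\infty)$, stays in $\Omega$, and tends to $x^*$.
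\end{theorem}
\begin{proof}
On bounded subsets of $\overline\Omega$, formula \eqref{mass} gives $f_j(x)\geq-\lambda x_j$ for some $\lambda>0$.
By Lemma~\ref{L:comparison}, no coordinate can reach zero in finite time.
Also, $x(t)-x^0=(I^\alpha f(x))(t)\in S$.
By Proposition~\ref{P:convex}, the function
\begin{equation}\label{entropy}
\Phi(t)+\int_0^t\B(x^s)\,\rd s
\end{equation}
is nonincreasing, where $\B$ is built from $B(\xi,\zeta)=\sum_j\big(\xi_j\log(\xi_j/\zeta_j)-\xi_j+\zeta_j\big)$.
By \eqref{maximum}, the motion stays in the compact set
\[
Q=\{x\in\overline\Omega\cap(x^0+S):\ V(x)\leq V(x^0)\},
\]
on which $V$ is continuous.
It therefore exists on $[0,\infty)$.

If $R$ bounds all coordinates on $Q$, then $B(\xi,\zeta)\geq\|\xi-\zeta\|^2/(2R)$ on $Q\cap\Omega$.
Hence the motion is dissipative with
\[
\W(w)=\frac{c_\alpha}{2R}\int_0^\infty\frac{\|w(-s)-w(0)\|^2}{(1+s)^{1+\alpha}}\,\rd s.
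\]
The corresponding set $M$ consists of equilibria, so $M\subset\{x^*\}\cup\partial\Omega$.

Keeping only $s>t$ in the integral that defines $\B(x^t)$, we get $\B(x^t)\geq(1+t)^{-\alpha}B(x^0,x(t))/\Gamma(1-\alpha)$.
Moreover, $-\Phi(T)\leq V(x^0)T^{1-\alpha}/\Gamma(2-\alpha)$.
Thus the monotonicity of \eqref{entropy} yields
\begin{equation}\label{boundary}
\frac1T\int_0^TB(x^0,x(t))\,\rd t\leq\frac{2V(x^0)}{1-\alpha},\qquad T\geq1.
\end{equation}

Fix $\varepsilon>0$.
Since $B(x^0,x)\to\infty$ as $\min_jx_j\to0$, estimate \eqref{boundary} gives $\delta>0$ such that, for every $T\geq1$, the inequality $\min_jx_j(t)<\delta$ holds on at most a fraction $\varepsilon$ of $[0,T]$.
Apply Theorem~\ref{T:density} to the set $U=\{x\in Q:V(x)<\varepsilon\text{ or }\min_jx_j<\delta\}$.
For $v(t)=V(x(t))$, we obtain
\[
\limsup_{T\to\infty}\frac1T\int_0^Tv(t)\,\rd t\leq\varepsilon+\varepsilon V(x^0).
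\]
Hence these averages tend to zero.

Finally, $\partial^\alpha v\leq0$.
For any $\varepsilon>0$, both parts of Lemma~\ref{L:mean} with $L=t/N$ give
\[
v(t)\leq\varepsilon V(x^0)+\frac{N^2}{t}\int_0^tv(s)\,\rd s.
\]
Therefore $v(t)\to0$.
As $x^*$ is the only zero of $V$ in $Q$, we conclude that $x(t)\to x^*$.
\end{proof}

\section{Conclusions}
\label{S:conclusions}

LaSalle's invariance principle does not hold for Caputo systems in its classical form, because the memory can return a motion to a higher level of the Lyapunov function infinitely often.
In the space of histories, we have shown that it holds outside a set of times of density zero, and that it holds in full when the Lyapunov function vanishes on the invariant set.
The resulting criterion of local asymptotic stability applies to any collection of orders from $(0,1)$.
Its global version requires either a single order or a separate proof of boundedness.

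We have not determined whether the exponent $1-\alpha_m$ in Theorem~\ref{T:density} is optimal, or whether a counterexample like that of Section~\ref{S:example} exists in the plane.

\end{document}
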